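\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\heat}{\Big(\frac{d}{dt}-\Delta\Big)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\overline{\nabla}}

\begin{document}
\title{A Short Proof of the Convergence of\\
Area-Decreasing Mean Curvature Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tsui and Wang that the mean
curvature flow deforms an area-decreasing map between unit spheres,
or between more general space forms, to a constant map. One scalar
comparison makes the differential of the map decay exponentially, and
one Euclidean Liouville theorem bounds the curvature for all time. The
only results quoted without proof are short time existence, the
Schauder estimates and textbook facts.
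\end{abstract}

\section{Introduction}
Let $f:\Sigma_1\to\Sigma_2$ be a smooth map between closed connected
Riemannian manifolds of dimensions $n\ge2$ and $m$, and let its graph
move by mean curvature in $M=\Sigma_1\times\Sigma_2$. Write
$\lambda_1\ge\lambda_2\ge\cdots$ for the singular values of $df$. The
map is called {\it area-decreasing} if $\lambda_1\lambda_2<1$
everywhere. Building on the work of Wang \cite{wa1}, Tsui and Wang
\cite{tw} proved that such a map flows to a constant when $\Sigma_1$
and $\Sigma_2$ have constant curvatures with $k_1\ge|k_2|$ and
$k_1+k_2>0$. The curvature hypotheses were relaxed by Lee--Lee
\cite{ll}, Savas-Halilaj--Smoczyk \cite{ss1} and Tsai--Tsui--Wang
\cite{ttw}.

These proofs have three stages. The first studies a tensor $S^{[2]}$
on two-vectors and the Jacobian $*\Omega$ of the projection to
$\Sigma_1$. In \cite{ttw}, the most economical treatment we know, both
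are handled at once through $\log\det S^{[2]}$. The second stage
excludes finite time singularities by embedding $M$ in a Euclidean
space and using a monotonicity formula with error terms and White's
regularity theorem \cite{wh}. The third obtains convergence from a
separate estimate, based on the evolution equation of the second
fundamental form, which applies once the slope is small.

In this paper we prove the following theorem by a shorter route.

\vskip 10pt \noindent {\bf Theorem A.} {\it Suppose that the sectional
curvatures $K_1$ of $\Sigma_1$ and $K_2$ of $\Sigma_2$ satisfy
$K_1\ge\kappa\ge K_2$ for a constant $\kappa>0$. Then the mean
curvature flow starting from the graph of a smooth area-decreasing map
$f:\Sigma_1\to\Sigma_2$ is defined for all $t\ge0$ and consists of
graphs of area-decreasing maps $f_t$. As $t\to\infty$, $f_t$ converges
to a constant map, exponentially fast in every $C^l$ norm.}
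\vskip 10pt

The hypotheses of \cite{tw} force $k_1>0$ and $k_2\le k_1$, so
Theorem A of that paper is the case $\kappa=k_1$. The form with
variable curvature is due to Lee and Lee \cite{ll}. Taking $\kappa=1$
recovers the topological application in \cite{tw}.

\vskip 10pt \noindent {\bf Corollary A.} {\it For $n\ge2$, every
smooth area-decreasing map between the unit spheres $S^n$ and $S^m$ is
null-homotopic.}
\vskip 10pt

Our proof rests on two observations. First, the minimum of
\[
\sigma=\frac{1-\lambda_1^2\lambda_2^2}{(1+\lambda_1^2)(1+\lambda_2^2)}
\]
can be compared with the equation $y'=\kappa y(1-y^2)$. So the
computation that preserves the area-decreasing condition already gives
$df_t\to0$. Second, the only remaining need is a bound for
$\nabla df_t$, and rescaling at its maximum gives a smooth entire graph
in Euclidean space. The monotonicity formula is applied only to this
limit, where it is exact, and it makes no difference whether the
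maxima occur at bounded or unbounded times. As a result we use no
tensor $S^{[2]}$, no ambient curvature terms for $*\Omega$ or
$\log\det S^{[2]}$, no isometric embedding and no local regularity
theorem. The third stage reduces to interpolation.

The simplification comes from this reduction, and the individual
ingredients have precedents. The tensor $S$, its evolution equation,
the use of the gradient condition in Lemma \ref{barrier}, and the
inequality of Lemma \ref{sub} come from \cite{tw}. The diagonal form of
the equation appears in \cite{ttw} and in Lee--Tam--Wan \cite{ltw},
who also follow the least eigenvalue of $S^{[2]}$. When $n=m=2$,
Savas-Halilaj and Smoczyk \cite{ss2} found the same ordinary
differential equation, and used a blow-up argument after estimating
the mean curvature. Rescaling the non-parametric equation is a device
of \cite{cch,lu}. The proof of Proposition \ref{liouville} combines
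Wang's way of finding almost flat time slices \cite{wa1} with the
rigidity argument behind White's theorem \cite{wh}. The stationary case
of that proposition is Wang's Bernstein theorem \cite{wa2}; see
\cite{qx} for related results on ancient flows. Everything we use from
these papers is proved below.

\section{Preliminaries}
In this section we write the flow as a parabolic system and choose
frames. Let $g_1,g_2$ be the given metrics, $\bn$ the connection of
$M$, and $g=g_1+f^*g_2$ the metric of the graph. The second fundamental
form of the graph is
\begin{equation}\label{A}
A(\partial_i,\partial_j)=\big(0,(\nabla df)_{ij}\big)^\perp ,
\end{equation}
where $\nabla df$ is the Hessian of $f$ with respect to $g_1$ and
$g_2$. Normal projection is injective on $T\Sigma_2$. Hence the graphs
$\Sigma_t$ of the maps $f_t$ have normal velocity
$H=\operatorname{tr}_gA$ exactly when
$\partial_tf=\operatorname{tr}_g\nabla df$, that is,
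\begin{equation}\label{pde}
\partial_tf^\alpha=g^{ij}\big(\partial_i\partial_jf^\alpha
-\Gamma_{ij}^k\partial_kf^\alpha
+\Gamma^\alpha_{\beta\gamma}\partial_if^\beta\partial_jf^\gamma\big).
\end{equation}
The Christoffel symbols here are those of $g_1$ and $g_2$. Since
$g\ge g_1$, we have $|\partial_tf|\le\sqrt n\,|\nabla df|$.

The mean curvature flow of a closed submanifold exists for a short
time and is unique up to reparametrization \cite[\S6.4]{acgl}. So
(\ref{pde}) has a smooth solution with $f_0=f$ on a maximal interval
$[0,T)$, and its graphs are the mean curvature flow of $\Sigma_0$. If
all derivatives of $f_t$ remain bounded, then $T=\infty$, since
otherwise we could restart the flow from the smooth limit $f_T$.

Put $Q_r=B_r\times[-r^2,0]\subset\R^n\times\R$.

\begin{lem}\label{schauder}
Let $u$ be a smooth solution of the coordinate system (\ref{pde}) on
$Q_{2r}$, with $|u|+|Du|+|D^2u|\le C$. Then each space-time derivative
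of $u$ is bounded on $Q_r$ in terms of its order, $r$, $C$, and bounds
for the coordinate expressions of $g_1,g_2$, their inverses and their
derivatives.
\end{lem}

\begin{proof}
The equation bounds $\partial_tu$. Comparing $Du$ with difference
quotients of step $|t-t'|^{1/2}$ shows that $Du$, which is Lipschitz in
space, is $\frac12$-H\"older in time. Thus each component of $u$ solves
a scalar, linear, uniformly parabolic equation with H\"older
coefficients and right hand side. The interior Schauder estimates
\cite[Chapter IV]{lsu} bound $u$ in $C^{2+\gamma,1+\gamma/2}$,
$0<\gamma<1$, on a smaller cylinder. Differentiate the equation and
repeat.
\end{proof}

Now fix a point of $\Sigma_t$. Extend the list of singular values by
zeros and write $\lambda_i=\tan\theta_i$ with $0\le\theta_i<\pi/2$.
Take orthonormal bases $a_1,\dots,a_n$ of $T\Sigma_1$ and
$b_1,\dots,b_m$ of $T\Sigma_2$ with $df(a_i)=\lambda_ib_i$. A vector
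whose index exceeds the dimension is read as zero. Then
\[
e_i=\cos\theta_i\,a_i+\sin\theta_i\,b_i,\qquad
\nu_p=-\sin\theta_p\,a_p+\cos\theta_p\,b_p
\]
are orthonormal bases of the tangent and normal spaces. The indices
$i,j,k$ run from $1$ to $n$, and $p,q$ from $1$ to $m$. We set
$A_{ki}=A(e_k,e_i)$ and $h_{pki}=\langle A_{ki},\nu_p\rangle$, and we
read $h_{iki}$ as zero if $i>m$.

The tensor $S=g_1\oplus(-g_2)$ is parallel on $M$. With
$s_i=\cos2\theta_i$ and $d_i=\sin2\theta_i$, its components are
\begin{equation}\label{S}
S(e_i,e_j)=s_i\delta_{ij},\qquad S(e_i,\nu_p)=-d_i\delta_{ip},\qquad
S(\nu_p,\nu_q)=-s_p\delta_{pq}.
\end{equation}
We have $s_1\le s_2\le\cdots$ and $\sigma=\frac12(s_1+s_2)$. So
$2\sigma$ is the minimum of $S(v,v)+S(w,w)$ over orthonormal tangent
pairs $v,w$, and $\sigma$ is continuous. The map is area-decreasing
exactly when $\sigma>0$, and in that case
\begin{equation}\label{sigma}
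s_i+s_p\ge2\sigma\quad(p\ne i),\qquad\qquad
\lambda_1^2\le\frac{1-\sigma}{\sigma}.
\end{equation}

\section{Two evolution formulas}
In this section we derive the two formulas on which the proof depends.
We parametrize the flow by immersions $F$ with $\partial_tF=H$. The
symbol $\frac{d}{dt}$ refers to this parametrization, and $\Delta$ is
the Laplacian of $\Sigma_t$.

Fix a space-time point $P$ and take the bases above at $P$. Extend the
$e_i$ in space by parallel transport along the geodesics of $\Sigma_t$
issuing from $P$. Then extend them in time by requiring $\bn_te_i$ to
be normal. This gives a smooth local orthonormal tangent frame, and
hence smooth functions $S_{ij}=S(e_i,e_j)$.

\begin{pro}\label{evolution}
If $K_1\ge\kappa\ge K_2$, then at $P$, for each $i$,
\begin{align}
\nabla_kS_{ii}&=-2d_ih_{iki},\label{grad}\\
\heat S_{ii}&\ge2\sum_{p,k}(s_i+s_p)h_{pki}^2
+\kappa\,d_i^2\sum_{j\ne i}s_j.\label{heat}
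\end{align}
\end{pro}

\begin{proof}
At $P$ we have $\bn_ke_i=A_{ki}$, so (\ref{grad}) follows from
(\ref{S}). Writing $e_i=dF(E_i)$, we have
$\bn_te_i=\bn_{E_i}H+dF(\partial_tE_i)$. This vector is normal, so it
equals $\nabla_i^\perp H$. Let $R$ be the curvature of $M$, with the
sign for which $\langle R(X,Y)Y,X\rangle$ gives the sectional
curvature. By the Weingarten and Codazzi equations, at $P$,
\begin{align*}
\sum_k\bn_k\bn_ke_i
&=\sum_k(\nabla_k^\perp A)_{ki}
-\sum_{j,k}\langle A_{ki},A_{kj}\rangle e_j\\
&=\nabla_i^\perp H-\sum_j\big(R(e_i,e_j)e_j\big)^\perp
-\sum_{j,k}\langle A_{ki},A_{kj}\rangle e_j .
\end{align*}
Since $S$ is parallel, (\ref{S}) gives
\begin{align*}
\heat S_{ii}
&=2S\Big(\bn_te_i-\sum_k\bn_k\bn_ke_i,\;e_i\Big)
-2\sum_kS(A_{ki},A_{ki})\\
&=2\sum_{p,k}(s_i+s_p)h_{pki}^2
-2d_i\sum_{j\ne i}\langle R(e_i,e_j)e_j,\nu_i\rangle .
\end{align*}
The curvature of a product splits, so for $j\neq i$
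\[
-2d_i\langle R(e_i,e_j)e_j,\nu_i\rangle
=d_i^2\big(K_1(a_i,a_j)\cos^2\theta_j-K_2(b_i,b_j)\sin^2\theta_j\big)
\ge\kappa\,d_i^2s_j .
\]
Here the $K_2$ term is absent if $i$ or $j$ exceeds $m$, in which case
$d_i\sin\theta_j=0$.
\end{proof}

The second formula is Huisken's \cite{hu}, in the weighted form of
Ecker and Huisken \cite{eh}. By an {\it ancient graph} we mean a smooth
solution $u:\R^n\times(-\infty,0]\to\R^m$ of (\ref{pde}) for the
Euclidean metrics, with $u(0,0)=0$, each of whose derivatives of
positive order is bounded. Let $X$ be the position vector in
$\R^{n+m}$, and for $t<0$ put
\[
\rho=(4\pi|t|)^{-n/2}e^{-|X|^2/4|t|}.
\]

\begin{pro}\label{huisken}
Let $\psi$ be a smooth function on an ancient graph, bounded together
with its first and second derivatives. Then for $t<0$
\begin{equation}\label{mono}
\frac{d}{dt}\int_{\Sigma_t}\psi\rho\,d\mu
=\int_{\Sigma_t}\bigg[\heat\psi
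-\psi\,\Big|H+\frac{X^\perp}{2|t|}\Big|^2\bigg]\rho\,d\mu .
\end{equation}
\end{pro}

\begin{proof}
From $\frac{d}{dt}X=\Delta X=H$ we get
\[
\Big(\frac{d}{dt}+\Delta\Big)\rho
=-\Big(\frac{\langle H,X\rangle}{|t|}
+\frac{|X^\perp|^2}{4t^2}\Big)\rho .
\]
Combine this with $\frac{d}{dt}d\mu=-|H|^2d\mu$ and integrate by parts.
The derivative bounds and the Gaussian decay of $\rho$ justify both
this and the differentiation under the integral.
\end{proof}

\section{Improving the area-decreasing condition}
In this section we assume the hypotheses of Theorem A and show that
$\sigma$ is driven to $1$. Fix $\epsilon$ with
$0<\epsilon<\min_{\Sigma_0}\sigma$, and let
\[
y(t)=1-(1-\epsilon)e^{-\kappa\epsilon t}.
\]
Then $\epsilon\le y<1$ and $y'=\kappa\epsilon(1-y)<\kappa y(1-y^2)$.

\begin{lem}\label{barrier}
For $0\le t<T$ we have $\sigma>y(t)$ on $\Sigma_t$. In particular $f_t$
is area-decreasing and, by (\ref{sigma}),
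\begin{equation}\label{decay}
\lambda_1^2\le\epsilon^{-1}e^{-\kappa\epsilon t}.
\end{equation}
\end{lem}

\begin{proof}
Otherwise there are a first time $t_0>0$ and a point $P$ at that time
where $\sigma=y$. Use the frame of Section 3 at $P$. The smooth
function
\[
w=\tfrac12(S_{11}+S_{22})-y\;\ge\;\sigma-y
\]
is nonnegative near $P$ for $t\le t_0$, and it vanishes at $P$. So
$\nabla w=0$ and $(\frac{d}{dt}-\Delta)w\le0$ at $P$.

At $P$ we have $s_1+s_2=2y>0$, and hence $s_j\ge s_2>0$ for $j\ge3$.
Add the inequalities (\ref{heat}) for $i=1,2$. The terms with $p\ne i$
and those with $j\ge3$ are nonnegative, and dropping them leaves
\[
\heat w\ge2\sum_k\big(s_1h_{1k1}^2+s_2h_{2k2}^2\big)
+\frac\kappa2\big(d_1^2s_2+d_2^2s_1\big)-y'.
\]
The sum over $k$ is nonnegative. This is clear if $s_1\ge0$. If
$s_1<0$, then $|s_1|<s_2$, so $d_1>d_2\ge0$. By (\ref{grad}),
$\nabla w=0$ means $d_1h_{1k1}=-d_2h_{2k2}$. Therefore
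$h_{1k1}^2\le h_{2k2}^2$, and each summand is at least
$(s_1+s_2)h_{2k2}^2\ge0$.

Finally, $d_i^2=1-s_i^2$ and $s_1s_2\le y^2$ give
\[
d_1^2s_2+d_2^2s_1=(s_1+s_2)(1-s_1s_2)\ge2y(1-y^2).
\]
Thus $(\frac{d}{dt}-\Delta)w\ge\kappa y(1-y^2)-y'>0$ at $P$, a
contradiction.
\end{proof}

\section{Flatness of ancient graphs}
In this section we work in Euclidean space, where Proposition
\ref{evolution} holds with $\kappa=0$. Consider the smooth nonnegative
function
\[
\phi=\sum_i\log(1+\lambda_i^2)
=-\log\det\Big(\frac{\delta_{ij}+S_{ij}}2\Big).
\]

\begin{lem}\label{sub}
On an ancient graph with $\sigma\ge\epsilon>0$,
\[
\heat\phi\le-2\epsilon|A|^2 .
\]
\end{lem}

\begin{proof}
At a point $P$, in the frame of Section 3, differentiating the
determinant gives
\[
-\heat\phi=\sum_i\frac{(\frac{d}{dt}-\Delta)S_{ii}}{1+s_i}
+\sum_{i,j}\frac{|\nabla S_{ij}|^2}{(1+s_i)(1+s_j)} .
\]
Drop the terms with $i\ne j$ and insert (\ref{grad}) and (\ref{heat}).
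For $p\ne i$, the coefficient of $h_{pki}^2$ is
$2(s_i+s_p)/(1+s_i)\ge2\epsilon$ by (\ref{sigma}). The coefficient of
$h_{iki}^2$ is
\[
\frac{4s_i}{1+s_i}+\frac{4d_i^2}{(1+s_i)^2}=\frac4{1+s_i}
\ge2\ge2\epsilon . \qedhere
\]
\end{proof}

\begin{pro}\label{liouville}
If $u$ is an ancient graph with $\sigma\ge\epsilon>0$, then
$u(\cdot,0)$ is linear.
\end{pro}

\begin{proof}
We show that $\Theta(t)=\int_{\Sigma_t}\rho\,d\mu$ is identically $1$.
For $t<0$ let $v_t(x)=|t|^{-1/2}u(|t|^{1/2}x,t)$. Then
$\Theta(t)=G(v_t)$, where
\[
G(v)=(4\pi)^{-n/2}\int_{\R^n}e^{-(|x|^2+|v|^2)/4}
\sqrt{\det(I+Dv^TDv)}\;dx .
\]
The maps $v_t$ have a common Lipschitz bound, so all the integrands
are at most $Ce^{-|x|^2/4}$. Hence $\Theta$ is bounded, and we may pass
to limits by dominated convergence. If $v$ is affine and its graph is
at distance $\delta$ from the origin, then $G(v)=e^{-\delta^2/4}$.

As $t\to0$, the maps $v_t$ converge in $C^1_{\rm loc}$ to the linear
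map $Du(0,0)$, so $\Theta(t)\to1$. By (\ref{mono}) with $\psi=1$,
$\Theta$ is nonincreasing. Therefore $\Theta\ge1$.

Next, (\ref{mono}) with $\psi=\phi$ and Lemma \ref{sub} give
\[
2\epsilon\int_{-\infty}^0\int_{\Sigma_t}|A|^2\rho\,d\mu\,dt
\le\sup\phi\cdot\sup\Theta<\infty .
\]
Since $1/|t|$ is not integrable at $-\infty$, there are times
$t_\ell\to-\infty$ with
$|t_\ell|\int_{\Sigma_{t_\ell}}|A|^2\rho\,d\mu\to0$. By (\ref{A}) and
the slope bound, $|D^2u|\le C|A|$. So the maps
$\tilde v_\ell=v_{t_\ell}$ satisfy
\[
\int_{\R^n}|D^2\tilde v_\ell|^2\,
e^{-(|x|^2+|\tilde v_\ell|^2)/4}\,dx\longrightarrow0 .
\]
The values $\tilde v_\ell(0)$ are bounded, for otherwise
$G(\tilde v_\ell)\to0$ along a subsequence, contrary to $\Theta\ge1$.
Thus the $\tilde v_\ell$ are locally uniformly bounded, and
$D^2\tilde v_\ell\to0$ in $L^2_{\rm loc}$. By Rellich's theorem, a
subsequence converges almost everywhere, together with its first
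derivatives, to an affine map $v$. Along it,
$\Theta(t_\ell)\to G(v)\le1$. As $\Theta$ is nonincreasing and at least
$1$, it follows that $\Theta\equiv1$.

Now (\ref{mono}) with $\psi=1$ forces $X^\perp=-2|t|H$ for all $t<0$.
Letting $t\to0$ gives $X^\perp=0$ on $\Sigma_0$, which says that
$u(x,0)=Du(x,0)\,x$. Hence $u(rx,0)/r$ does not depend on $r>0$, and
letting $r\to0$ yields $u(x,0)=Du(0,0)\,x$.
\end{proof}

\section{Long time existence and convergence}
In this section we combine Lemma \ref{barrier} and Proposition
\ref{liouville}.

\begin{proof}[Proof of Theorem A]
By Lemma \ref{barrier}, $\sigma\ge\epsilon$ and $|df|$ is bounded on
$\Sigma_1\times[0,T)$. We claim that $|\nabla df|$ is bounded there as
well, whether $T$ is finite or not.

Suppose it is not. Then there are points $(x_\ell,t_\ell)$ with
$t_\ell\to T$ and
\[
\Lambda_\ell:=|\nabla df|(x_\ell,t_\ell)
=\max_{\Sigma_1\times[0,t_\ell]}|\nabla df|\longrightarrow\infty .
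\]
In normal coordinates centered at $x_\ell$ and at $f(x_\ell,t_\ell)$,
set
\[
u_\ell(x,t)=\Lambda_\ell\,
f\big(\Lambda_\ell^{-1}x,\;t_\ell+\Lambda_\ell^{-2}t\big),\qquad t\le0 .
\]
This solves (\ref{pde}) for the metrics $\Lambda_\ell^2g_1$ and
$\Lambda_\ell^2g_2$. In the dilated coordinates, these metrics converge
smoothly on compact sets to the Euclidean ones. The rescaling does not
change the singular values, and it gives $|\nabla du_\ell|\le1$, with
equality at $(0,0)$, and $|\partial_tu_\ell|\le\sqrt n$. Also
$u_\ell(0,0)=0$ and $\Lambda_\ell^2t_\ell\to\infty$. So for each $r$
and all large $\ell$, the map $u_\ell$ is defined on $Q_{2r}$, and
$u_\ell$, $Du_\ell$, $D^2u_\ell$ are bounded there independently of
$\ell$.

By Lemma \ref{schauder}, a subsequence converges smoothly on compact
subsets of $\R^n\times(-\infty,0]$ to a Euclidean solution $u$ with
\[
u(0,0)=0,\qquad\sigma\ge\epsilon,\qquad|D^2u|\le1=|D^2u|(0,0).
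\]
Lemma \ref{schauder}, applied to the translates
$u(x_0+\cdot\,,t_0+\cdot)-u(x_0,t_0)$, shows that $u$ is an ancient
graph. This contradicts Proposition \ref{liouville} and proves the
claim.

Now $|df|$, $|\nabla df|$ and $|\partial_tf|$ are bounded. Applying
Lemma \ref{schauder} in normal coordinates, on cylinders of a fixed
small size, we find that every $\nabla^ldf$ is bounded on
$\Sigma_1\times[0,T)$. Hence $T=\infty$.

For a tensor $\xi$ on $\Sigma_1$ with values in $f_t^*T\Sigma_2$,
Taylor's formula in parallel frames along geodesics gives
\[
\sup|\nabla\xi|^2\le C\,\sup|\xi|\,\sup|\nabla^2\xi|,
\]
where $C$ depends only on $n$. By (\ref{decay}), $df_t$ decays
exponentially. Taking $\xi=df_t,\nabla df_t,\dots$ in turn, we see that
every $\nabla^ldf_t$ decays exponentially, and so does $\partial_tf$.
Thus $f_t$ converges uniformly, at an exponential rate. The limit is
constant because $df_t\to0$, and the decay of the $\nabla^ldf_t$ gives
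exponential convergence in every $C^l$ norm.
\end{proof}

\noindent Remark: It is noted in \cite{tw} that $k_1\ge|k_2|$ alone
gives long time existence. The only such case not covered by Theorem A
is $k_1=k_2=0$. For $\kappa=0$, the proof of Lemma \ref{barrier} works
with $y=\frac\epsilon2(1+e^{-t})$ and gives $\sigma>\epsilon/2$. The
argument above then yields long time existence, with all derivatives
bounded uniformly in time.

\end{document}
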